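# A short proof of the geometric dynamic programming principle for quenched mass transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Bouchard, Djehiche and Kharroubi's *Quenched mass transport of particles towards a target* is a geometric dynamic programming principle for the conditional laws of a controlled McKean–Vlasov equation. We give a short proof. We write the failure to solve the equation and reach the target as a limit of ordinary integrals, so that conditioning, relabelling and measurability all follow from Fubini's theorem. The proof uses no stability estimate, no uniqueness theorem and no pseudo-Markov theorem. It therefore covers bounded Borel coefficients and Borel targets. It also avoids an intermediate proposition of the original proof, to which we give a counterexample.

## 1. The theorem

Let $W$ be the space of continuous paths $[0,T]\to\mathbb R^d$ starting at $0$, with Wiener measure $\gamma$. Let $I=[0,1]^d$ be the space of particle *labels*, with Lebesgue measure $\lambda$. Equip $W\times I$ with $P=\gamma\otimes\lambda$, the coordinates $(B,\xi)$, and the augmented filtration generated by $\xi$ and $B$. For a random variable $Y$, its conditional law $P^B_Y(w)$ given $B=w$ is the law of $Y(w,\cdot)$ under $\lambda$.

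Let $\mathcal P_2$ be the quadratic Wasserstein space over $\mathbb R^d$, and let $U\subset\mathbb R^q$ be nonempty and closed. Fix a Borel set $G\subset\mathcal P_2$ and bounded Borel coefficients
$$(b,a):[0,T]\times\mathbb R^d\times\mathcal P_2\times U\to\mathbb R^d\times\mathbb R^{d\times d}.$$
A *solution from $t$* is a pair $(X,\nu)$, where $\nu$ is a $U$-valued progressive process, $X$ is continuous and adapted on $[t,T]$, $X_t\in L^2$, and
$$X_s=X_t+\int_t^s b_u(X_u,P^B_{X_u},\nu_u)\,du+\int_t^s a_u(X_u,P^B_{X_u},\nu_u)\,dB_u,\qquad s\in[t,T].\tag{1}$$
The reachability set is
$$\mathcal V(t)=\{\mu\in\mathcal P_2:\ \text{some solution from $t$ has } P^B_{X_t}=\mu\text{ and }P^B_{X_T}\in G\text{ a.s.}\}.$$

**Theorem.** *Let $t\in[0,T]$, and let $\theta$ be a $[t,T]$-valued stopping time of the completed filtration of $B$. A measure $\mu\in\mathcal P_2$ belongs to $\mathcal V(t)$ if and only if some solution from $t$ satisfies*
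$$P^B_{X_t}(w)=\mu\quad\text{and}\quad P^B_{X_\theta}(w)\in\mathcal V(\theta(w))\qquad\text{for $\gamma$-a.e. }w.\tag{2}$$

In [1], $G$ is closed, and $(b,a)$ is also continuous and Lipschitz in the state and the measure. The solutions from $t$ are then the pairs denoted there by $(X^{t,\chi,\nu},\nu)$, with $\chi=X_t$. So the Theorem contains the main result of [1], the theorem of its Section 3, with the same initial conditions, controls and stopping times. References to [1] are to the arXiv version.

### Previous work

Soner and Touzi [2] introduced the geometric dynamic programming principle. Their scheme of conditioning, measurable selection and pasting is used both in [1] and here.

The only proof I know of the quenched principle is that of [1]. It passes through six auxiliary results:

1. an $L^2$ stability estimate;
2. a label-by-label construction of the solution;
3. uniqueness in joint law;
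4. independence of reachability from the random variable representing $\mu$;
5. a reduction to controls independent of the past;
6. a selection lemma based on the Jankov–von Neumann theorem.

It also imports the pseudo-Markov theorem of Claisse, Talay and Tan [3].

Djete, Possamaï and Tan [4] prove general dynamic programming principles for McKean–Vlasov value functions with common noise, by way of a weak formulation. A statement about value functions does not directly give the Theorem, because membership in $\mathcal V(t)$ requires a strong control that reaches the target exactly.

### What is new

The proof below consists of one formula, (5), a separability lemma, and a pasting argument. The formula replaces the stability estimate, the label-by-label construction, uniqueness in law and the pseudo-Markov theorem. As a result, continuity of the coefficients, well-posedness of (1) and closedness of $G$ are not needed.

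Item 4 above is false as stated (see Section 5). We do without it by setting aside half of the label's randomness at the start.

The approximation behind (5) is the forward integral of Russo and Vallois [5]. Similar averaging underlies Nutz's pathwise stochastic integral [6]. The role of a spare uniform variable in law invariance is known from work on value functions; see Cosso, Gozzi, Kharroubi, Pham and Rosestolato [7].

## 2. Conventions

Besides elementary Itô integration and measure theory, we use three classical facts.

**Strong Markov property.** Every stopping time of the completed Brownian filtration is a.s. equal to a stopping time of the uncompleted filtration on $W$. Indeed, it is predictable, so [8, Theorem IV.78] applies. From now on all stopping times, including $\theta$, are of the uncompleted kind. They satisfy $\tau(w')=\tau(w)$ whenever $w'=w$ on $[0,\tau(w)]$. Put
$$(w\oplus_r w')_s=w_{s\wedge r}+w'_{s\vee r}-w'_r .$$
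The strong Markov property of Brownian motion says that $(w,w')\mapsto w\oplus_{\tau(w)}w'$ maps $\gamma\otimes\gamma$ to $\gamma$.

**Transfer** [9, Theorem 6.10]. Let $x,y:I\to\mathbb R^d$ be Borel maps with the same law. Suppose that some uniform random variable on $I$ is independent of $x$. Then $x=y\circ\phi$ a.e. for some Borel map $\phi:I\to I$ preserving $\lambda$. (Use the uniform variable to sample $\phi(i)$ from $\lambda(\,\cdot\mid y=x(i))$.)

**Jankov–von Neumann selection** [10, Proposition 7.49 and Lemma 7.27]. Let $S$ be a Borel subset of a product $A\times C$ of Polish spaces. Let $\zeta$ be an $A$-valued random variable such that the section $S_\zeta$ is a.s. nonempty. Then $(\zeta,f(\zeta))\in S$ a.s. for some Borel map $f:A\to C$.

### Plans

It is convenient to work with state–control pairs that need not solve (1). A *plan* is a Borel map
$$Z=(X,\nu):[0,T]\times W\times I\to\mathbb R^d\times U\qquad\text{such that}\qquad Z_s(w,i)=Z_s(w_{\cdot\wedge s},i).$$
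Its *flow* $m_s(w)$ is the law of $X_s(w,\cdot)$ under $\lambda$. Extend $b$ and $a$ by zero to measures outside the Borel set $\mathcal P_2$, and put
$$\beta_s=b_s(X_s,m_s,\nu_s),\qquad \alpha_s=a_s(X_s,m_s,\nu_s).$$
These processes are bounded and progressive. The *residual* of $Z$ from a stopping time $\tau$ is
$$R_s=\mathbf 1_{\{s>\tau\}}\Big(X_s-X_\tau-\int_\tau^s\beta_u\,du-\int_\tau^s\alpha_u\,dB_u\Big).$$
Let $\kappa=ds+\delta_T$ on $[0,T]$, and let $Q=\kappa\otimes P$. We say that $Z$ *solves from $\tau$* if $R=0$ $Q$-a.e. It *wins from $\tau$* if, in addition, $m_T\in G$ a.s.

For $\mu\in\mathcal P_2$ and a deterministic time $r$,
$$\mu\in\mathcal V(r)\iff\text{some plan with $m_r=\mu$ a.s. wins from $r$.}\tag{3}$$
Indeed, a solution becomes a plan when we take versions for the uncompleted filtration and extend them by a constant before $r$. This changes $X$ only up to indistinguishability, and $\nu$ only on a $ds\otimes P$-null set. Conversely, given a winning plan, replace $X$ on $[r,T]$ by the continuous process $X_r+\int_r^\cdot\beta\,du+\int_r^\cdot\alpha\,dB$. This preserves $X_r$ and $X_T$ a.s. By Fubini's theorem it also preserves $m,\beta,\alpha$ almost everywhere, so it gives a solution.

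For the same reason, winning from $r$ depends only on $X_r$ up to $P$-null sets and on $Z|_{\{s>r\}}$ up to $Q$-null sets.

## 3. Two lemmas

Given a plan $Z$, we form new plans by freezing the past and by relabelling:
$$Z^{r,w}_s(w',i)=Z_s(w\oplus_r w',i),\qquad (Z\circ\phi)_s(w,i)=Z_s(w,\phi(i)).$$

**Lemma 1.** *Let $Z$ be a plan and $\tau$ a stopping time.*

*(a) $Z$ wins from $\tau$ if and only if, for $\gamma$-a.e. $w$, the plan $Z^{\tau(w),w}$ wins from the deterministic time $\tau(w)$.*

*(b) If $\phi:I\to I$ is Borel and preserves $\lambda$, then $Z\circ\phi$ has the same flow as $Z$. It solves, or wins, from $\tau$ exactly when $Z$ does.*

*(c) Let plans $Z^c$ and times $r_c$ be indexed by a Polish space, with $(c,s,w,i)\mapsto Z^c_s(w,i)$ and $c\mapsto r_c$ Borel. Then $\{c: Z^c\text{ wins from }r_c\}$ is Borel.*

*Proof.* The plan $Z$ wins from $\tau$ exactly when the nonnegative number
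$$D(\tau,Z)=\int(1\wedge|R|)\,dQ+\gamma(m_T\notin G)$$
vanishes. We express $D$ without stochastic integrals.

Put $h_u=\alpha_u\mathbf 1_{\{u>\tau\}}$, with $h_u=0$ for $u<0$. For each $s$,
$$\int_0^s h_u\,n\big(B_{(u+1/n)\wedge s}-B_u\big)\,du=\int_0^s\Big(n\int_{v-1/n}^v h_u\,du\Big)dB_v\ \xrightarrow[n\to\infty]{L^2}\ \int_0^s h_v\,dB_v.\tag{4}$$
The equality is integration by parts, since the averaged integrand is adapted and Lipschitz in $v$. The convergence follows from Lebesgue's differentiation theorem, bounded convergence and Itô's isometry.

Accordingly, for $r\in[0,T]$ and $w\in W$, define
$$F_n(r,Z;w)=\int_I\int_{(r,T]}1\wedge\Big|X_s-X_r-\int_r^s\big[\beta_u+\alpha_u\,n(w_{(u+1/n)\wedge s}-w_u)\big]du\Big|\,\kappa(ds)\,\lambda(di)+\mathbf 1_{\{m_T(w)\notin G\}},$$
where $X,\beta,\alpha$ are evaluated at $(w,i)$. Then $0\le F_n\le T+2$. By (4) and bounded convergence, every plan and every stopping time satisfy
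$$\boxed{\,D(\tau,Z)=\lim_{n\to\infty}\int_W F_n(\tau(w),Z;w)\,\gamma(dw).\,}\tag{5}$$
The two terms of $F_n$ give the two terms of $D$.

Relabelling changes neither the flow nor either term of $F_n$. This proves (b).

By Fubini's theorem, the flow of $Z^c$ is Borel in $(c,s,w)$, and $F_n(r_c,Z^c;w)$ is Borel in $(c,w)$. So $c\mapsto D(r_c,Z^c)$ is Borel by (5). This proves (c).

Finally, $F_n(r,Z;w)$ uses $w$ only through the function $Z_\cdot(w,\cdot)$ and the increments of $w$ after $r$. Hence
$$F_n(r,Z;w\oplus_r w')=F_n(r,Z^{r,w};w').$$
The strong Markov property now gives
$$\int F_n(\tau(w),Z;w)\,\gamma(dw)=\iint F_n\big(\tau(w),Z^{\tau(w),w};w'\big)\,\gamma(dw')\,\gamma(dw).$$
Let $n\to\infty$, using (5) on both sides and bounded convergence. We obtain
$$D(\tau,Z)=\int D\big(\tau(w),Z^{\tau(w),w}\big)\,\gamma(dw).$$
Since $D\ge0$, this proves (a). ∎

The second lemma is a standard separability argument.

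**Lemma 2.** *There are plans $Y^p$, $p\in\mathbb N^{\mathbb N}$, jointly Borel in $(p,s,w,i)$, with the following property. For every plan $Y$ and every finite Borel measure $Q'$ on $[0,T]\times W\times I$, some $Y^p$ equals $Y$ $Q'$-a.e.*

*Proof.* Plans are exactly the maps measurable for the $\sigma$-field generated by $(s,w,i)\mapsto(s,w_{\cdot\wedge s},i)$. Choose a countable algebra generating this $\sigma$-field. List as $K_1,K_2,\dots$ the simple maps over this algebra with values in a fixed countable dense subset of $\mathbb R^d\times U$. They are dense among plans for convergence in $Q'$-measure, so every plan is a $Q'$-a.e. limit of a sequence of them. Put $Y^p=\lim_k K_{p(k)}$ where the limit exists, and give $Y^p$ a fixed value elsewhere. ∎

## 4. Proof of the Theorem

For any plan $Z$, abbreviate $Z^{\theta(w),w}$ to $Z^w$.

### Necessity

Let $\mu\in\mathcal V(t)$, and regard a solution witnessing this as a plan $Z$. Subtracting (1) at time $\theta$ from (1) at time $s$ shows that $Z$ wins from $\theta$. By Lemma 1(a), $Z^w$ wins from $\theta(w)$ for a.e. $w$.

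The flow of $Z^w$ at time $\theta(w)$ is the constant $m_{\theta(w)}(w)=P^B_{X_\theta}(w)$. This measure lies in $\mathcal P_2$ for a.e. $w$, because $X_\theta\in L^2$. So (3) gives (2).

### Sufficiency

Take a solution satisfying (2), and regard it as a plan $Z=(X,\nu)$ with flow $m$.

**Step 1: set aside some randomness.** By splitting binary digits, choose Borel maps $\pi:I\to I$ and $\rho:I\to[0,1]$ that are independent and uniform under $\lambda$. Replace $Z$ by $Z\circ\pi$. By Lemma 1(b), the flow is unchanged and the new plan solves from $t$. Its state is still a.s. continuous on $[t,T]$, so (1) and (2) still hold. Now $X_r(w,\cdot)$ is independent of $\rho$ for every $r$ and $w$.

**Step 2: find a continuation for each past.** For $p\in\mathbb N^{\mathbb N}$, define the plan
$$Z[p]_s(w,i)=\begin{cases}Z_s(w,i),&s\le\theta(w),\\ Y^p_s(w,i),&s>\theta(w).\end{cases}$$
By Lemma 1(c), the set
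$$S=\{(w,p):\ Z[p]^w\text{ wins from }\theta(w)\}$$
is Borel. We show that its section $S_w$ is nonempty for a.e. $w$.

Fix $w$ such that $m_r(w)\in\mathcal V(r)$, where $r=\theta(w)$. By (3), some plan $H$ wins from $r$ and has flow a.s. equal to $m_r(w)$ at time $r$. By Lemma 1(a) with $\tau\equiv r$, we can choose a path $\bar w$ such that $H^{r,\bar w}$ has these two properties as well. The state of $H^{r,\bar w}$ at time $r$ is a function $y$ of the label alone, with law $m_r(w)$.

By Step 1 and transfer, there is a $\lambda$-preserving map $\phi$ with $y\circ\phi=X_r(w,\cdot)$ a.e. Put $Y=H^{r,\bar w}\circ\phi$. By Lemma 1(b), $Y$ wins from $r$. It uses only the increments of the path after $r$, so
$$Y_s(w\oplus_r w',i)=Y_s(w',i).$$
Apply Lemma 2 to $Y$, taking for $Q'$ the image of $Q$ under $(s,w',i)\mapsto(s,w\oplus_r w',i)$. For the resulting $p$, we have $Z[p]^w=Y$ $Q$-a.e. on $\{s>r\}$. At time $r$, both plans have state $X_r(w,\cdot)$ a.s. Hence $Z[p]^w$ wins from $r$, that is, $p\in S_w$.

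**Step 3: select and paste.** Let $\zeta(w)=w_{\cdot\wedge\theta(w)}$. Since $S_{\zeta(w)}=S_w$, the selection theorem gives a Borel map $f$ such that $p_w:=f(\zeta(w))$ belongs to $S_w$ for a.e. $w$. Set
$$\bar Z_s(w,i)=Z[p_w]_s(w,i).$$
This is a plan, because $p_w$ depends only on the path up to $\theta(w)$ and is used only after that time. For the same reason, $\bar Z^w=Z[p_w]^w$ for every $w$. By Lemma 1(a), $\bar Z$ wins from $\theta$.

On $\{s\le\theta\}$, the plans $\bar Z$ and $Z$ agree for all labels, so their flows and coefficients agree there too. Thus $\bar Z$ satisfies (1) up to and including time $\theta$. Its residual from $t$ therefore equals its residual from $\theta$, and $\bar Z$ wins from $t$. Its flow at time $t$ is $\mu$ a.s., so $\mu\in\mathcal V(t)$ by (3). ∎

**Remark.** The proof also covers the variant in [1, Section 5.2], where controls are adapted to $B$ alone. Restrict throughout to plans whose control does not depend on $i$, and carry out the construction of Lemma 2 separately for the state and the control. Freezing, relabelling and pasting all preserve this class.

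## 5. Why Step 1 is needed

This section is not used in the proof. The proposition in Section 3 of [1] asserts that, if $\mu\in\mathcal V(t)$, then *every* initial condition $\chi$ with $P^B_\chi=\mu$ can be steered to $G$. This can fail under the assumptions of [1].

Take $d=2$, $t=0$, $T=1$, $U=[0,1]$, $a=0$ and $b_s(x,\mu,z)=(0,z)$. Let $\ell$ be the uniform law on $[0,1]$, and put
$$\mu=\ell\otimes\delta_0,\qquad G=\{\ell\otimes\ell\}.$$
From $\chi=(\xi_1,0)$, the control $\nu\equiv\xi_2$ gives $X_1=\xi$. Hence $\mu\in\mathcal V(0)$.

Now let $g:[0,1]^2\to[0,1]$ be a Borel isomorphism carrying $\lambda$ to $\ell$. The initial condition $\chi'=(g(\xi),0)$ also has conditional law $\mu$. From it, any control gives
$$X_1=\Big(g(\xi),\int_0^1\nu_s\,ds\Big).$$
Given $B$, the second coordinate is a measurable function of $\xi$, hence of the first coordinate. So $P^B_{X_1}$ is carried by a graph and cannot equal $\ell\otimes\ell$.

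Taking $\theta=t$ in this example shows that a solution satisfying (2) cannot always be continued to the target with its initial random variable unchanged. The Theorem prescribes only the initial conditional law, and Step 1 uses exactly this freedom.
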